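\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\Cu{\mathcal C}
\newcommand\Fl{\mathcal F}
\newcommand\Ab{\mathcal I}
\newcommand\Ac{\mathcal A}
\newcommand\Wc{\mathcal W}
\newcommand\Yc{\mathcal Y}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\supp{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Negatively curved surfaces without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct surfaces of infinite area, with curvature arbitrarily close to $-1$, whose resonances approach the real axis. The geodesic flow is uniformly hyperbolic and escapes at an exponential rate, but waves do not. The metric comes from a hyperbolic one by a change in one cusp, which makes the cusp refocus a band of angular momenta. We also show that, without pinching, the cutoff resolvent of a negatively curved surface need not be polynomially bounded.
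\end{abstract}
\maketitle

\section{Introduction}

In this paper we show that uniform hyperbolicity of the geodesic flow does not force a resonance free strip, even on a surface. Our main result is the following.

\begin{thm}\label{t:intro}
Let $(X,g_0)$ be an oriented, geometrically finite hyperbolic surface of infinite area, with nonabelian fundamental group and with a cusp $\Cu$. Let $\eps>0$, and let $\omega(r)\to\infty$ as $r\to\infty$. Then there is a smooth metric $g=\Omega g_0$, with $\Omega=1$ outside $\Cu$, which has the following properties.
\begin{enumerate}
\item Its curvature satisfies $|\Omega-1|+|K_g+1|\le\eps$, and every covariant derivative of $K_g$ is bounded.
\item On antiperiodic functions, $(\Delta_g-\frac14-z^2)^{-1}\colon L^2_{\mathrm{comp}}\to L^2_{\mathrm{loc}}$ continues meromorphically from $\{\im z>\frac12\}$ to $\C$, and it has poles $z_j$ with
\[
\re z_j\to\infty,\qquad |\im z_j|\le\frac{\omega(|z_j|)}{\log|z_j|}.
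\]
\end{enumerate}
\end{thm}

Here $\Delta_g\ge0$. To define \emph{antiperiodic functions}, fix a double cover of $X$ on which a loop around $\Cu$ does not close up. One exists because $X$ has another end. Antiperiodic functions are the functions on this cover which are odd under the deck transformation. The theorem is therefore about the ordinary scalar Laplacian on the cover. Passing to odd functions removes the zero Fourier mode in the cusp, for which no meromorphic continuation can be expected when the metric is not asymptotically constant.

The geodesic flow of $g$ is uniformly hyperbolic, and for small $\eps$ it escapes exponentially fast. Indeed, the critical exponent $\delta$ of $g_0$ is less than $1$, see \cite{Bo}. So at most $Ce^{(\delta+O(\eps))t}$ lifts of a given compact set lie within distance $t$ of a fixed lift. By comparison, each of them is reached at time $t$ by a set of directions of measure $O(e^{-(1-O(\eps))t})$.

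It is a guiding principle in scattering theory that such dynamics should give a \emph{spectral gap}, that is, a strip below the real axis containing only finitely many resonances. Ikawa \cite{Ik} and Nonnenmacher--Zworski \cite{NZ} proved this for compact hyperbolic trapped sets under a pressure condition. Datchev--Vasy \cite{DV} showed that estimates of this kind survive when one convex nontrapping infinity is exchanged for another, and in this way carried them to asymptotically hyperbolic manifolds. Zworski \cite{Zw} conjectured that no pressure condition is needed. In dimension two this is now known for convex cocompact hyperbolic surfaces (Bourgain--Dyatlov \cite{BD}), for convex obstacles (Vacossin \cite{Va}), and for negatively curved asymptotically hyperbolic surfaces (Tao \cite{Ta}; see Wang \cite{Wa} for metrics which are not even). With cusps, Li--Pan \cite{LP} obtained a strip next to the leading resonance in constant curvature, and Datchev \cite{Da} obtained resonance free regions when there is no trapping.

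Theorem \ref{t:intro} shows that these gaps do not follow from hyperbolicity and exponential escape. It also shows that the convexity hypothesis in \cite{DV} matters. Our cusp is negatively curved and traps no geodesic, and replacing it by a funnel restores the gap by \cite{Ta}. We know of no earlier example of a surface of infinite area and pinched negative curvature whose resonances approach the real axis.

If the pinching is dropped, then the logarithmic limiting absorption principle of \cite{NZ,DV} fails too, and no polynomial bound replaces it.

\begin{thm}\label{t:poly}
There are a complete surface of strictly negative curvature, equal to a hyperbolic pair of pants outside one end, a function $\chi\in C_0^\infty$, and a sequence $\lambda_j\to\infty$, such that
\[
\sup_{\eta>0}\|\chi(\Delta_g-\lambda_j^2-i\eta)^{-1}\chi\|_{L^2\to L^2}\ge\lambda_j^{\,j}.
\]
\end{thm}

In both theorems the trapped set is not compact, since geodesics return from arbitrarily far up the end. We do not settle Zworski's conjecture for compact trapped sets in higher dimensions, and we prove nothing about the unperturbed hyperbolic cusp.

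The idea behind Theorem \ref{t:intro} is as follows. A wave of frequency $\lambda$ and angular momentum $k$ climbs the cusp and returns with a phase close to $-2\lambda\log|k|$. The variation of this phase with $k$ is the classical shear. But $k$ is quantized. If $\lambda=2\pi m^2$ with $m$ an integer, then the second order Taylor polynomial of the phase at $k=m$ is constant modulo $2\pi$. A change of metric which is small in $C^2$ removes the higher order terms for $k/m$ near $1$. Waves in that band then come back unsheared. The width of the band is comparable to $\lambda^{1/2}$, which is the width in momentum of a Gaussian beam. So a beam along a geodesic from the cusp to itself keeps a fixed fraction of its amplitude on each round trip, and a round trip takes time about $\log\lambda$.

The rest of the wave may come back and interfere, and we have no control over it. We therefore add a perturbation of size $s/\lambda$. For imaginary $s$ it amplifies the band and absorbs everything else, and we can locate a resonance. A subharmonicity argument then produces a resonance for some real $s$.

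The refocusing is a form of the Talbot effect \cite{BK}. It is in the spirit of the short quantum periods which produce scars for cat maps, due to Faure--Nonnenmacher--De Bi\`evre \cite{FND}. The use of complex parameters and potential theory to produce resonances for real perturbations goes back to Christiansen \cite{Ch}.

In \S\ref{s:main} we state the theorem which produces a single resonance, and in \S\ref{s:proof} we deduce it from two lemmas. These are proved in \S\ref{s:cusp} and \S\ref{s:core}. In \S\ref{s:apps} we prove Theorems \ref{t:intro} and \ref{t:poly} and give a consequence for the wave equation.

\section{Main theorem}\label{s:main}

Let $(X,g_0)$ be as in Theorem \ref{t:intro}, and write
\[
\Cu=\{(x,y):x\in\R/\Z,\ y>y_c\},\qquad g_0=\frac{dx^2+dy^2}{y^2}.
\]
Until \S\ref{s:poly}, all operators act on antiperiodic functions. In $\Cu$ these expand in the modes $e_k=e^{2\pi ikx}$, and $k$ always ranges over $\Z+\frac12$.

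Call a bounded complex function $\Omega$ \emph{admissible} if $\inf\re\Omega>0$ and $\Omega=1$ outside $\Cu$. Put
\[
R_\Omega=(\Delta_{g_0}-\mu^2\Omega)^{-1},\qquad \mu^2=z^2+\tfrac14 .
\]
For real smooth $\Omega$ we have $\Delta_{\Omega g_0}=\Omega^{-1}\Delta_{g_0}$, so the resolvent of $\Omega g_0$ is $R_\Omega\Omega$. Let $\chi$ be any smooth function which equals $1$ on $\Cu$ and is supported in the union of $\Cu$ and a compact set.

\begin{lem}\label{l:mero}
For admissible $\Omega$, the operator $\chi R_\Omega\chi$ is compact and continues meromorphically to $z\in\C$. Its poles, which we call the resonances of $\Omega$, have the following properties.
\begin{enumerate}
\item If $\Omega_s$ is admissible and affine in a complex parameter $s$, then the pairs $(z,s)$ for which $z$ is a resonance of $\Omega_s$ form an analytic hypersurface.
\item If $U$ is a neighborhood of a resonance of $\Omega$, then there is $y_0$ such that $U$ contains a resonance of every admissible $\Omega'$ with $|\Omega'-\Omega|\le1$ and $\Omega'=\Omega$ outside $\{y\ge y_0\}$.
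\end{enumerate}
\end{lem}

\begin{proof}
By Guillop\'e--Zworski \cite{GZ} (see also \cite{Bo}), applied on the double cover, $R_1$ continues meromorphically as an operator $L^2_{\mathrm{comp}}\to H^2_{\mathrm{loc}}$, with poles of finite rank. Since $|k|\ge\frac12$, the Dirichlet Laplacian on $\Cu$ has compact resolvent $R_D$. Let $\psi,\tilde\psi$ be supported in $\Cu$ and equal to $1$ for large $y$, with $\tilde\psi=1$ near $\supp\psi$. Then
\[
R_1\psi=\tilde\psi R_D\psi-R_1[\Delta_{g_0},\tilde\psi]R_D\psi .
\]
This identity and its transpose prove the first assertion for $\Omega=1$. In general we use
\begin{equation}\label{e:resid}
R_{\Omega'}\chi=R_\Omega\chi\big(I-\mu^2(\Omega'-\Omega)R_\Omega\chi\big)^{-1}
\end{equation}
with $\Omega=1$, together with the meromorphic Fredholm theorem. The inverse exists at $\mu^2=-1$.

The same argument shows that $\chi R_{\Omega_s}\chi$ is locally a holomorphic function of $(z,s)$ divided by a scalar holomorphic function. Its singular set is therefore a hypersurface. If $z_0$ is not a resonance of $\Omega_{s_0}$, then \eqref{e:resid} with $\Omega=\Omega_{s_0}$ shows that $(z_0,s_0)$ is not in the singular set. This proves (1).

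For (2), take a circle in $U$ around the resonance which passes through no pole. By compactness, $\|1_{\{y\ge y_0\}}R_\Omega\chi\|\to0$ uniformly on the circle as $y_0\to\infty$. So $\chi R_{\Omega'}\chi\to\chi R_\Omega\chi$ there, by \eqref{e:resid}. A uniform limit on a circle of functions holomorphic in the disc cannot have a pole in the disc.
\end{proof}

Near the positive real axis we use $\mu=z+O(1/z)$ as the spectral parameter. For a large integer $m$ we put
\[
\lambda=2\pi m^2,\qquad Y=y/m .
\]
Our perturbations equal $1$ outside $\Cu$, and in $\Cu$ they have the form
\begin{equation}\label{e:omega}
\Omega_s=Y^2v(Y)+\frac s\lambda\big(Y^2q(Y)-W(x,y)\big).
\end{equation}
The main result of the paper produces one resonance near each such $\lambda$.

\begin{thm}\label{t:main}
For each small $\eps>0$ there is $v\in C^\infty((0,\infty))$, equal to $Y^{-2}$ outside $[\frac34,\frac54]$, with $\|Y^2v-1\|_{C^2}\le C\eps^{1/2}$ for an absolute constant $C$, and with the following property.

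Let $g_*=\Omega_*g_0$ be a nonpositively curved metric, where $\Omega_*$ is admissible and equals $1$ on $\{y\ge y_0/2\}\subset\Cu$. Then there are real functions $q\in C_0^\infty((\frac12,\infty))$ and $W\in C_0^\infty(\{y_0<y<4y_0\})$, and a constant $C_*$, such that for every large $m$ there is a real $s$, with $|s|\le C_*$, for which $\Omega_*\Omega_s$ has a resonance satisfying
\[
|\mu-\lambda|\le\frac{C_*}{\log\lambda}.
\]
\end{thm}

\begin{rem}
The resonance is due to $v$. The term containing $s$ tends to zero with all derivatives as $m\to\infty$, and it is the only part of the metric which is not explicit.
\end{rem}

\section{Proof of main theorem}\label{s:proof}

Put
\[
L=2\log m,\qquad \mu=\lambda+\zeta/L,\qquad P=\Delta_{g_*}-\mu^2\Omega_s .
\]
The parameters $\zeta$ and $s$ stay in compact subsets of $\C$. The notation $o(1)$ refers to $m\to\infty$, uniformly on such sets and in $k$. For $\im\zeta>0$, the resonances are the points where $P$ has a kernel in $L^2$.

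We take $W=W_1+W_2$, where both terms are nonnegative and
\[
\supp W_2\subset\{y_0<y<2y_0\},\qquad W_1=W_1(y),\qquad \supp W_1\subset(3y_0,4y_0),\qquad \int W_1\,\frac{dy}y=\frac12 .
\]
For $y\ge2y_0$ the equation $P(u(y)e_k)=0$ reads
\begin{equation}\label{e:ode}
u''+(\mu^2\Omega_sy^{-2}-4\pi^2k^2)u=0 .
\end{equation}
We call its decaying solutions \emph{recessive}. The flux $\Fl=\im(\bar uu')$ of a recessive solution is
\begin{equation}\label{e:flux}
\Fl(y)=\int_y^\infty\im(\mu^2\Omega_s)|u|^2\,\frac{dt}{t^2}.
\end{equation}
Let $X_1=X\setminus\{y>4y_0\}$, and let $\Fl_k$ be the flux of the $k$th mode of a function $u\in H^2$. Green's formula gives
\begin{equation}\label{e:green}
-\im\langle Pu,u\rangle_{X_1}=\sum_k\Fl_k(4y_0)+\int_{X_1}\im(\mu^2\Omega_s)|u|^2 .
\end{equation}

For $|k|\le4m$ put $\kappa=k/m$ and
\[
\varphi(y)=\mu\log y+\int_0^y\Big(\sqrt{\mu^2-4\pi^2k^2t^2}-\mu\Big)\frac{dt}t .
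\]
Consider \eqref{e:ode} with $\Omega_s$ replaced by $1$, on $[y_0,m/8]$. There is no turning point, $\im\varphi$ is bounded, and the interval has logarithmic length $O(L)$. So the Liouville--Green approximation \cite[Ch.~6]{Ol} gives solutions, holomorphic in $\zeta$, with
\[
u_k^\pm=(\mu/\varphi')^{1/2}e^{\pm i\varphi}(1+O(L/\lambda)),\qquad (u_k^\pm)'=\pm i\varphi'u_k^\pm(1+O(L/\lambda)).
\]
For bounded $y$ this becomes
\begin{equation}\label{e:upm}
u_k^\pm=y^{\frac12\pm i\mu}e^{\mp i\pi\kappa^2y^2/2}(1+O(m^{-1})).
\end{equation}
The flux of $c_+u_k^++c_-u_k^-$ is
\begin{equation}\label{e:flux2}
\lambda\big(|c_+|^2e^{-2\im\varphi}-|c_-|^2e^{2\im\varphi}\big)+o(\lambda)(|c_+|^2+|c_-|^2).
\end{equation}

Define $\rho_k$ by requiring that $u_k^++\rho_ku_k^-$ agree with a recessive solution on $[4y_0,m/8]$. The first lemma describes these reflection coefficients.

\begin{lem}\label{l:cusp}
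There is $v$ as in Theorem \ref{t:main} with the following property. Let $\Sigma_+$ be a closed interval in $\{\kappa>0:|\kappa^2-1|<\eps\}$, and let $\Sigma=\Sigma_+\cup-\Sigma_+$. Then there are $q$ and a continuous function $\beta\colon[-4,4]\to[-1,1]$, with $\{\beta=1\}=\Sigma$, such that for $(\zeta,s)$ in compact subsets of $\{\im\zeta>0\}\times\C$ and large $m$:
\begin{enumerate}
\item if $|k|\le4m$, then $\rho_k$ is defined and $|\rho_k|\le e^{-\im\zeta-\beta(\kappa)\im s}+o(1)$;
\item if $\kappa\in\Sigma$, then $\rho_k=\vartheta_me^{i\zeta+is}+o(1)$, where $|\vartheta_m|=1$ and $\vartheta_m$ depends only on $m$;
\item if $|k|>4m$, then recessive solutions have $\Fl(4y_0)\ge0$.
\end{enumerate}
\end{lem}

Define $\tilde\rho_k$ like $\rho_k$, but on $[2y_0,3y_0]$. The Liouville--Green approximation across $\supp W_1$ gives
\begin{equation}\label{e:tilde}
\tilde\rho_k=e^{-is/2}\rho_k+o(1).
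\end{equation}
Let $\rho_k'$ be the value of $\rho_k$ at $s=0$.

Next we introduce a model operator for the rest of the surface. Let $\Pi$ be the projection, in the cusp, onto the modes $|k|\le4m$, and put
\[
P_1=P+\frac{\mu^2s}\lambda\,(Y^2q-W_1)\Pi .
\]
Thus $P_1$ is obtained from $P$ by switching off $q$ and $W_1$ on these modes. Let $\chi_0=\chi_0(y)$ equal $1$ for $y\le2.2y_0$ and $0$ for $y\ge2.8y_0$. For $a=(a_k)_{|k|\le4m}$ put
\[
D[a]=\sum a_ku_k^-e_k,\qquad f_a=[\Delta_{g_*},\chi_0]D[a].
\]
When $P_1$ is invertible, we define a matrix $S$, holomorphic in $\zeta$, by
\[
\Pi P_1^{-1}f_a=\sum(Sa)_k(u_k^++\rho_k'u_k^-)e_k,\qquad 2.8y_0\le y\le m/8 .
\]
It gives the wave which climbs the cusp when $D[a]$ is sent down. Norms of sequences are $\ell^2$ norms.

\begin{lem}\label{l:core}
One can choose $W_1,W_2$, real numbers $\ell,x_1,x_2$ with $x_1-x_2\notin\Z$, constants $C,c>0$, and functions $K_{12},K_{21}$ of the form
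\[
K_{pp'}(\kappa',\kappa)=C_{pp'}\exp\big(i(\alpha_{pp'}\kappa\kappa'+\alpha'_{pp'}\kappa^2+\alpha''_{pp'}\kappa'^2)\big),
\]
with $C_{pp'}\ne0$ and real $\alpha,\alpha',\alpha''$, all independent of $q$, so that the following holds. Let $s=-i\sigma$ with $\sigma\ge4$, and let $\im\zeta\ge\sigma/4$. Then for large $m$ the operator $P_1$ is invertible, and
\[
\|S-e^{i\lambda\ell}S_0\|\le Ce^{-c\sigma},\qquad
(S_0)_{k'k}=\frac1m\sum_{p\ne p'}e^{2\pi i(kx_{p'}-k'x_p)}K_{pp'}\Big(\frac{k'}m,\frac km\Big).
\]
\end{lem}

We now deduce Theorem \ref{t:main} from the two lemmas, in three steps.

\textbf{Step 1: the choice of $\Sigma$.} Choose $\kappa_*>0$ with $|\kappa_*^2-1|<\eps$ and $\cos(\alpha_{12}\kappa_*^2)\cos(\alpha_{21}\kappa_*^2)\ne0$. Let $M$ be the $4\times4$ matrix, indexed by pairs $(p,\pm)$, whose entries are $K_{pp'}(\pm\kappa_*,\pm\kappa_*)$ for $p\ne p'$ and zero for $p=p'$. The vectors which are even in the sign form an invariant plane, and on it $M$ is invertible by the choice of $\kappa_*$. So $M$ has an eigenvalue $\nu\ne0$.

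Let $\Sigma_+=[\kappa_*-\eta,\kappa_*+\eta]$. Since $x_1-x_2\notin\Z$, the four sequences
\[
(2\eta m)^{-1/2}\,1_{\pm\Sigma_+}(k/m)\,e^{-2\pi ikx_p}
\]
are orthonormal up to $o(1)$. Estimating errors in the Hilbert--Schmidt norm, we see that $(2\eta)^{-1}1_\Sigma S_01_\Sigma$ is within $O(\eta)+o(1)$ of a matrix unitarily equivalent to $M\oplus0$.

Fix a small $\eta$, and then fix $q$ and $\beta$ by Lemma \ref{l:cusp}. The matrix $T=1_\Sigma S_0$ is bounded uniformly in $m$, and it is block triangular with diagonal blocks $1_\Sigma S_01_\Sigma$ and $0$. Hence there is a closed disc $\mathbb D\not\ni0$ around $2\eta\nu$ such that, for large $m$,
\begin{equation}\label{e:disc}
T\text{ has an eigenvalue in }\mathbb D,\qquad \sup_{w\in\partial\mathbb D}\|(w-T)^{-1}\|\le C .
\end{equation}

\textbf{Step 2: a resonance for imaginary $s$.} Let $s=-i\sigma$, and put
\[
w(\zeta)=\vartheta_me^{i\lambda\ell}e^{i\zeta+\sigma/2}.
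\]
The set $\{\zeta:1/w(\zeta)\in\mathbb D\}$ has a component $\mathbb D'$ in $\{|\zeta-i\sigma/2|\le C_0\}$, with $C_0$ independent of $\sigma$ and $m$. We take $\sigma\ge4C_0+4$. On $\mathbb D'$, Lemma \ref{l:cusp} and \eqref{e:tilde} give $|\rho_k'|\le e^{C_0-\sigma/2}+o(1)$ and
\[
e^{i\lambda\ell}\tilde\rho_k=w+o(1)\quad\text{for }\kappa\in\Sigma,\qquad
|\tilde\rho_k|\le e^{C_0}e^{-\sigma(1-\beta(\kappa))}+o(1)\quad\text{for all }|\kappa|\le 4 .
\]
The entries of $S_0$ are $O(1/m)$. Using the Hilbert--Schmidt norm again, and Lemma \ref{l:core}, we get
\[
\limsup_{m\to\infty}\,\sup_{\mathbb D'}\|(\tilde\rho-\rho')S-wT\|\le Ce^{-c\sigma}+C\big\|e^{-\sigma(1-\beta)}\big\|_{L^2([-4,4]\setminus\Sigma)},
\]
with $C,c$ independent of $\sigma$. The right side tends to $0$ as $\sigma\to\infty$. Fix $\sigma$ large. By \eqref{e:disc} and Rouch\'e's theorem for matrices, for each large $m$ there are $\zeta_0\in\mathbb D'$ and $a\ne0$ such that
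\[
a=(\tilde\rho-\rho')b,\qquad b=Sa .
\]

Let $u=P_1^{-1}f_a$. The function $u+(1-\chi_0)D[a]$, with the second term taken to be zero outside $\{y\ge 2y_0\}$, is annihilated by $P$ outside $\{y\ge3y_0\}$. Just below $y=3y_0$, its modes with $|k|\le4m$ are
\[
b_ku_k^++(\rho_k'b_k+a_k)u_k^-=b_k(u_k^++\tilde\rho_ku_k^-).
\]
We continue these up the cusp as recessive solutions of \eqref{e:ode}, and we keep the other modes of $u$. Since $b\ne0$, the result is a nonzero $L^2$ solution of $P$. So $\zeta_0$ is a resonance for $s=-i\sigma$. Note that $|\re\zeta_0|\le\im\zeta_0$.

\textbf{Step 3: a resonance for real $s$.} Let $H=\{|s|\le2\sigma,\ \im s\le0\}$ and $C_1=2\sigma+1$. Fix $R\ge4C_1$, to be chosen, and put
\[
\mathcal Q=\{|\re\zeta|\le R,\ |\im\zeta|\le R/2\}.
\]
Suppose $s\in H$, $\zeta\in\mathcal Q$ and $\im\zeta\ge C_1$. For large $m$, all recessive solutions have $\Fl(4y_0)\ge0$, by Lemma \ref{l:cusp} and \eqref{e:flux2}. Also $\im(\mu^2\Omega_s)>0$ on $X_1$. So by \eqref{e:green} a solution of $Pu=0$ in $L^2$ vanishes on $X_1$, and hence everywhere by \eqref{e:ode}. Thus all resonances in $\mathcal Q$ have $\im\zeta<C_1$.

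Consider the harmonic function
\[
h(\zeta)=\re(-i\zeta-\zeta^2/R)=\im\zeta+\frac{(\im\zeta)^2-(\re\zeta)^2}R .
\]
At resonances in $\mathcal Q$ we have $h\le2C_1$, and at resonances on $\partial\mathcal Q$ we have $h\le-R/4$. Let $\Phi(s)$ be the maximum of $-R/8$ and the values of $h$ at the resonances in $\mathcal Q$. By Lemma \ref{l:mero}(1), the resonances which contribute are locally the roots of Weierstrass polynomials in $\zeta$. So $\Phi$ is upper semicontinuous on $H$ and subharmonic in its interior. By Step 2, $\Phi(-i\sigma)\ge0$.

Let $\omega_0>0$ be the harmonic measure of the diameter of $H$, seen from $-i\sigma$. If $\mathcal Q$ contained no resonance for any real $s\in H$, we would have
\[
0\le\Phi(-i\sigma)\le-\omega_0R/8+2C_1 .
\]
This is false once $R>16C_1/\omega_0$. So for some real $s$ with $|s|\le2\sigma$ there is a resonance with $|\mu-\lambda|\le2R/L$. This proves Theorem \ref{t:main}, given the two lemmas. \qed

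\section{The operator near infinity}\label{s:cusp}

In this section we prove Lemma \ref{l:cusp}. We use the Abel transform
\[
\Ab\phi(E)=\int_0^\infty\phi(E+t)\,t^{-1/2}\,dt .
\]
It satisfies $\Ab^2\phi'=-\pi\phi$ when $\phi$ is smooth and vanishes for large $E$. Moreover $\Ab\phi(E)$ depends only on the values of $\phi$ on $[E,\infty)$.

\subsection{The profile}
Our $v$ will have $v'<0$. Write its inverse function as $\Yc(E)=E^{-1/2}+\delta(E)$. For $0<|\kappa|\le4$ let $Y_*=\Yc(\kappa^2)$, and define the action
\[
\Ac(\kappa)=\log\tfrac18+\int_0^{1/8}\big(\sqrt{1-\kappa^2Y^2}-1\big)\frac{dY}Y+\int_{1/8}^{Y_*}\sqrt{v-\kappa^2}\,dY .
\]
The last integral equals $\frac12\int_{\kappa^2}^{64}(\Yc(E)-\frac18)(E-\kappa^2)^{-1/2}dE$. Computing the case $\delta=0$ directly, we get
\[
\Ac(\kappa)=\log2-1-\log|\kappa|+\tfrac12\Ab\delta(\kappa^2).
\]

Let $\chi_1\in C_0^\infty((-2,2))$ equal $1$ on $[-1,1]$, and let $\chi_2\in C_0^\infty((-3,3))$ equal $1$ on $[-2,2]$. Put
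\[
\psi(E)=\Big(\log\sqrt E-(\sqrt E-1)+\tfrac12(\sqrt E-1)^2\Big)\chi_1\Big(\frac{E-1}\eps\Big),\qquad
\delta(E)=-\frac2\pi\,\chi_2\Big(\frac{E-1}\eps\Big)\,\Ab\psi'(E).
\]
The first factor in $\psi$ vanishes to third order at $E=1$. By scaling, $|\delta^{(j)}|\le C_j\eps^{5/2-j}$. So for small $\eps$ we have $\Yc'<0$, and its inverse $v$ has the properties listed in the first sentence of Theorem \ref{t:main}.

On $[1-2\eps,\infty)$ we have $\delta=-\frac2\pi\Ab\psi'$, and hence $\frac12\Ab\delta=\psi$. Therefore, for $|\kappa^2-1|\le\eps$,
\[
2\lambda\big(\Ac(\kappa)-\log2+1\big)=-4\pi m(|k|-m)+2\pi(|k|-m)^2 .
\]
Since $|k|-m\in\Z+\frac12$, the right side is congruent to $\pi/2$ modulo $2\pi$. Thus
\begin{equation}\label{e:talbot}
e^{2i\lambda\Ac(k/m)}\text{ does not depend on $k$, as long as }|\kappa^2-1|\le\eps .
\end{equation}

\subsection{The gain}
Put
\[
\beta(\kappa)=\int_{\{v>\kappa^2\}}\frac{q\,dY}{\sqrt{v-\kappa^2}}=\Ab\big((q\circ\Yc)|\Yc'|\big)(\kappa^2).
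\]
Choose $\beta_0\in C_0^\infty((1-\eps,1+\eps);[0,1])$ with $\{\beta_0=1\}=\{\kappa^2:\kappa\in\Sigma\}$. Define $q$ by
\[
(q\circ\Yc)|\Yc'|=-\frac1\pi\big(1-\chi_1(E/E_0)\big)\,\Ab\beta_0'(E),
\]
where $E_0>0$ is small. Then $q\in C_0^\infty((\frac12,\infty))$. We have $\beta(\kappa)=\beta_0(\kappa^2)$ for $\kappa^2\ge2E_0$, and $|\beta|\le CE_0^{1/2}\le\frac12$ otherwise. So $\beta$ is as required.

\subsection{Reflection coefficients}
For $Y\ge\frac18$, equation \eqref{e:ode} reads
\begin{equation}\label{e:odeY}
\partial_Y^2u+(\lambda^2Q+\lambda p)u=0,\qquad Q=v-\kappa^2,\qquad p=sq+o(1),
\end{equation}
where the error in $p$ is $o(1)$ with all derivatives. Let $u$ be recessive. Suppose $\theta(Y)$ is constant for large $Y$ and is supported where $Q$ is bounded above by a negative constant. Multiplying \eqref{e:odeY} by $\theta^2\bar u$ and integrating gives
\begin{equation}\label{e:agmon}
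\int\lambda^{-2}|\partial_Y(\theta u)|^2+|\theta u|^2\,dY\le C\lambda^{-2}\int|\theta'u|^2\,dY .
\end{equation}

If $|\kappa|>4$, then $Q\le-7$ for $Y\ge\frac13$. So $\int_{1/2}^\infty|u|^2dY\le C\lambda^{-2}\int_{1/3}^{1/2}|u|^2dY$. In \eqref{e:flux}, the weight $\im(\mu^2\Omega_s)$ is at least $c\lambda/L$ outside $\supp q$ and at least $-C\lambda$ on it. This proves (3).

Next fix $Y_1$ to the right of $\supp q$, and let $\kappa_0^2=v(Y_1)/2$. If $|\kappa|\le\kappa_0$, there is no turning point in $[\frac18,Y_1]$. The Liouville--Green approximation then extends to $Y_1$, where the phase has imaginary part $\frac12(\im\zeta+\beta\im s)+o(1)$. By \eqref{e:flux} the flux at $Y_1$ is nonnegative. Now (1) follows for these $\kappa$ from the analogue of \eqref{e:flux2}.

For $\kappa_0\le|\kappa|\le4$ we claim that
\begin{equation}\label{e:rho}
\rho_k=-i\exp\big(i\lambda L+i\zeta+2i\lambda\Ac(\kappa)+is\beta(\kappa)\big)+o(1).
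\end{equation}
Together with \eqref{e:talbot}, this proves (2) and the rest of (1).

Formula \eqref{e:rho} is the usual connection formula, but $p$ is complex, so we give the argument. Let $u_0$ be the recessive solution of $\partial_Y^2u_0+\lambda^2Qu_0=0$. By \cite[Ch.~11]{Ol}, it can be normalized so that to the left of $Y_*$
\[
u_0=Q^{-1/4}\cos\Big(\lambda\int_{Y_*}^Y\sqrt Q+\frac\pi4\Big)+o(1),
\]
with the corresponding formula for $\lambda^{-1}\partial_Yu_0$. Both $u_0$ and $\lambda^{-1}\partial_Yu_0$ are then bounded in $L^2$, and they are exponentially small to the right of $Y_*$. Put
\[
\tilde u=A_1u_0+\lambda^{-1}A_2\,\partial_Yu_0,\qquad A_1=\cos\phi,\qquad A_2=\frac{\sin\phi}{\sqrt Q},\qquad \phi=\int_{Y_*}^Y\frac p{2\sqrt Q}.
\]
Since $\phi/\sqrt Q$ is smooth across $Y_*$, so are $A_1$ and $A_2$. They satisfy $2A_1'=-pA_2$ and $2QA_2'+Q'A_2=pA_1$. Hence
\[
(\partial_Y^2+\lambda^2Q+\lambda p)\tilde u=A_1''u_0+\lambda^{-1}A_2''\,\partial_Yu_0,
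\]
which is bounded in $L^2_{\mathrm{loc}}$.

Fix $Y_2$ beyond all the turning points. The true recessive solution obeys
\[
\|u\|_{L^2(1/8,Y_2)}\le C\big(|u|+\lambda^{-1}|\partial_Yu|\big)\big|_{Y=1/8}.
\]
To see this, integrate the derivative of $e^{-NY}(\lambda^{-2}|\partial_Yu|^2+Q|u|^2)$ against a cutoff. For large $N$, the terms $-N\lambda^{-2}|\partial_Yu|^2+Q'|u|^2$ absorb the contribution of $p$, because $Q'<0$. The term $-NQ|u|^2$ is harmless where $Q\ge-c/N$, and elsewhere it is negligible by \eqref{e:agmon}, as is the error from the cutoff.

Now cut off $\tilde u$ near $Y_2$ and integrate the derivative of its Wronskian with $u$. At $Y=\frac18$ the Wronskian is $O(|u|+\lambda^{-1}|\partial_Yu|)$, which is smaller by a factor $\lambda^{-1}$ than its natural size. So the Cauchy data of $u$ there are proportional, up to $o(1)$, to those of
\[
Q^{-1/4}\cos\Big(\lambda\int_{Y_*}^Y\sqrt Q+\phi+\frac\pi4\Big).
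\]
Comparing with $u_k^\pm$ at $y=m/8$, and using $2\mu\log m=\lambda L+\zeta$, gives \eqref{e:rho}. \qed

\section{The model operator for the rest of the surface}\label{s:core}

In this section we prove Lemma \ref{l:core}. All geodesics are geodesics of $g_*$. Constants $C,c$ are independent of $\sigma$ and $q$, while constants in $O(\cdot)$ may depend on them.

\subsection{A geodesic from the cusp to itself}\label{s:arc}
The set $\{y\ge y_0\}$ has more than one lift to the universal cover, because $\pi_1(X)$ is nonabelian. Take a shortest segment joining two different lifts. It projects to a geodesic arc $\gamma$ which meets $\{y\ge y_0\}$ only at its endpoints $(x_1,y_0)$ and $(x_2,y_0)$, and is vertical at both. We have $x_1\ne x_2$ in $\R/\Z$, since a geodesic cannot retrace itself.

Let $\delta>0$ be small. Take $W_2=w_0(x)w_1(y)$, where $w_1=1$ on $[1.2y_0,1.8y_0]$, and $w_0$ is $0$ within distance $\delta$ of $\{x_1,x_2\}$ and $1$ beyond distance $2\delta$. Take $W_1$ positive on $[3.2y_0,3.8y_0]$. On $X_1$ we have
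\[
P_1=\Delta_{g_*}-\mu^2\Big(1+\frac{i\sigma}\lambda\Wc\Big),\qquad \Wc=W_2+W_1(1-\Pi)\ge0 .
\]

\subsection{An a priori estimate}
Suppose $u\in H^2$ and
\[
P_1u=F=F_1+\Wc^{1/2}F_2+F_3,
\]
where $F$ and the $F_j$ are supported in $X_1$, and $F_3=\Pi F_3$ is supported in $Z=\{2y_0\le y\le4y_0\}$. Above $4y_0$ we have $\Pi u=\sum b_k(u_k^++\rho_k'u_k^-)e_k$ for some $b$. We claim that
\begin{equation}\label{e:apriori}
\|b\|\le C\lambda^{-1}\big(L^{1/2}\|F_1\|+\|F_2\|+\|F_3\|\big).
\end{equation}

Indeed, $|\rho_k'|\le\frac12$, so by \eqref{e:flux2} the modes $|k|\le4m$ have flux at least $c\lambda|b_k|^2$. The other modes have nonnegative flux by Lemma \ref{l:cusp}(3). Green's formula gives
\[
\lambda\|b\|^2+\frac\lambda L\|u\|_{X_1}^2+\lambda\|\Wc^{1/2}u\|^2\le C\big(\|F_1\|\|u\|_{X_1}+\|F_2\|\|\Wc^{1/2}u\|+\|F_3\|\|\Pi u\|_Z\big).
\]
On $Z$ we have $\Pi\Wc=0$, so variation of constants with $u_k^\pm$ gives
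\[
\|\Pi u\|_Z\le C\|b\|+C\lambda^{-1}(\|F_1\|+\|F_3\|).
\]
These two inequalities imply \eqref{e:apriori}.

If $F=0$, they show that $u=0$ on $X_1$, and then $u=0$ everywhere. Since $P_1$ is a relatively compact perturbation of the invertible operator $\Delta_{g_*}-\mu^2$, it is invertible.

\subsection{An approximate solution}
Let $\|a\|=1$. Put $t=-\log y$ in the cusp, and continue the coordinates $(t,x)$ along the downward geodesics $x=\mathrm{const}$, with $t$ as arclength. In these coordinates $g_*=dt^2+J(t,x)^2dx^2$, where $J=e^t$ at first. Since the curvature is nonpositive, $J>0$ and $\partial_tJ>0$ for all $t$. So $(t,x)$ maps to $X$ by a local diffeomorphism, and we regard compactly supported functions of $(t,x)$ as functions on $X$ by summing over preimages.

Define
\[
B_k=A\,J^{-1/2}\exp\big(i\mu t+2\pi ikx-i\pi\kappa^2\Theta\big),\qquad B=\sum_{|k|\le4m}a_kB_k .
\]
Here $\partial_t\Theta=J^{-2}$ and $\partial_tA=-\frac\sigma2W_2A$, with $\Theta=-y^2/2$ and $A=1$ at the start, in $\{2y_0\le y\le 3y_0\}$. There $B_k=u_k^-e_k(1+O(m^{-1}))$, by \eqref{e:upm}, and the same holds for first derivatives.

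Since $2\pi\lambda\kappa^2=4\pi^2k^2$, the terms of order $\lambda^2$ and $\lambda$ cancel when we apply $\Delta_{g_*}-\mu^2(1+i\sigma W_2/\lambda)$ to $B_k$. What remains is $O(m)$ for bounded $t$. By the Cauchy--Schwarz inequality, $B$ solves the same equation with error $O(m^{3/2})$. This remains true if $A$ is multiplied by a smooth function of $x$.

Expanding $e^{-i\pi\kappa^2\Theta}$ in its power series and using Parseval's identity in $x$, we get, on any region $U$ where $t$ is bounded,
\begin{equation}\label{e:L2}
\|B\|_{L^2(U)}\le C\sup_U|A|,\qquad \nabla B=i\mu B\nabla t+O(m^{3/2}).
\end{equation}

We now cut $B$ off in three places.

First, we multiply it by $\chi_0$ at the start. This produces the source $f_a$, up to an error $O(m^{3/2})$.

Second, let $\psi_0(x)$ equal $1$ within distance $2\delta$ of $\{x_1,x_2\}$ and $0$ beyond distance $3\delta$. We cut off $(1-\psi_0)B$ as it descends through $\{1.3y_0\le y\le1.4y_0\}$. On its support there, $W_2=1$ and $|A|\le e^{-c\sigma}$. By \eqref{e:L2}, the error has the form $\Wc^{1/2}F_2+O(m^{3/2})$ with $\|F_2\|\le C\lambda e^{-c\sigma}$.

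Third, for small $\delta$ the remaining part $\psi_0B$ follows $\gamma$ in both directions and climbs the cusp again, past $y=4y_0$. Call this climbing wave $G$. Let $G_1$ be the same wave computed with $W_2+W_1$ in place of $W_2$ on the way up, so that $G_1=G$ for $y\le3y_0$. We show below that, with $b=e^{i\mu\ell}S_0a$,
\begin{equation}\label{e:out}
\Pi G=\sum b_ku_k^+e_k+O(m^{-1/2})\quad\text{in }L^2(Z),
\end{equation}
and that the same holds after applying $\lambda^{-1}\partial_y$. Let $\chi_3(y)$ equal $1$ for $y\le3.6y_0$ and $0$ for $y\ge3.7y_0$. For $y\ge2y_0$ we replace $G$ by
\[
\chi_3\Pi G+\chi_3(1-\Pi)G_1+(1-\chi_3)\sum b_k(u_k^++\rho_k'u_k^-)e_k,
\]
where the last sum is continued up the cusp by recessive solutions.

On $\supp\nabla\chi_3$ the amplitude of $G_1$ is at most $e^{-c\sigma}$, and $W_1\ge c$. So the second term contributes another error of type $F_2$, of size $C\lambda e^{-c\sigma}$. By \eqref{e:out}, the first and third terms contribute an error $O(m^{3/2})$ and the error
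\[
F_3=-[\Delta_{g_*},\chi_3]\sum b_k\rho_k'u_k^-e_k,\qquad \|F_3\|\le C\lambda e^{-\sigma/4}.
\]

Altogether we have a function $\tilde u\in H^2$ with
\[
P_1\tilde u=f_a+F_1+\Wc^{1/2}F_2+F_3,\qquad \|F_1\|=O(m^{3/2}),\qquad \|F_2\|+\|F_3\|\le C\lambda e^{-c\sigma}.
\]
Applying \eqref{e:apriori} to $\tilde u-P_1^{-1}f_a$ gives $\|Sa-b\|\le Ce^{-c\sigma}+o(1)$. Since $e^{i\mu\ell}=e^{i\lambda\ell}+o(1)$, this is the estimate in Lemma \ref{l:core}.

It remains to prove \eqref{e:out}. Consider the part of $B_k$ which leaves near $x_1$ and arrives near $x_2$. Let $x'$ be the horizontal coordinate on the horocycle $y=2y_0$ at arrival, and regard $t$ and $x$ as functions of $x'$. The $k'$th Fourier coefficient of this part is
\[
\int\psi_0AJ^{-1/2}e^{-i\pi\kappa^2\Theta}e^{i\mu t+2\pi i(kx-k'x')}\,dx' .
\]
The function $t$ has a critical point at $x'=x_2$, where
\[
t''=(2y_0)^{-2}(1+\partial_tJ/J)>0 .
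\]
For small $\delta$ it has no other. At this point $\psi_0=A=1$, since $W_2$ vanishes along the extension of $\gamma$. As $k/\lambda$ and $k'/\lambda$ are $O(1/m)$, the method of stationary phase gives the value
\[
\frac{C'}m\,e^{i\mu t}e^{2\pi i(kx_1-k'x_2)}\exp\Big(-i\pi\kappa^2\Theta-\frac{i\pi}{t''}\Big(\kappa\frac{dx}{dx'}-\kappa'\Big)^2\Big)+O(m^{-2}),
\]
where $C'\ne0$ and all functions are evaluated at $x'=x_2$. Dividing by $u_{k'}^+(2y_0)$, and using \eqref{e:upm}, defines $K_{21}$ and $\ell=t-\log(2y_0)$. The opposite direction gives $K_{12}$, with the same $\ell$. Signs from the double cover are absorbed in the constants.

Applying $\lambda^{-1}\partial_y$ multiplies the leading term by $i/y$, just as it does for $u_{k'}^+$. The matrix of errors has Hilbert--Schmidt norm $O(m^{-1})$. So the Cauchy data of the two sides of \eqref{e:out} at $y=2y_0$ differ by $O(m^{-1})$. On $Z$ the function $\Pi G$ solves the free equation with error $O(m^{3/2})$, and variation of constants gives \eqref{e:out}. \qed

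\section{Applications}\label{s:apps}

\subsection{Resonances approaching the real axis}
We prove Theorem \ref{t:intro}. Fix $v$ from Theorem \ref{t:main}, with its parameter as small as needed, and start from $g_0$. Suppose that $j-1$ resonances have been produced, each lying in an open disc on which the required bound for $|\im z|$ holds.

By Lemma \ref{l:mero}(2), we can choose $y_0$, beyond all earlier changes of the metric, so that each of these discs keeps a resonance whatever bounded changes are made later in $\{y\ge y_0\}$. Now apply Theorem \ref{t:main} to the current metric. Take $m\ge j$ so large that $\omega\ge10C_*$ on $[\lambda/2,\infty)$. Take it also so large that the term containing $s$ in \eqref{e:omega} is smaller than $\eps^2/j$, together with its first $j+2$ derivatives with respect to $y\partial_x$ and $y\partial_y$. This produces the $j$th resonance.

The changes made at different steps have disjoint supports, and these leave every compact set. So they define a smooth function $\Omega$. The curvature of $\Omega g_0$ is
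\[
\Omega^{-1}\big(-1+\tfrac12\Delta_{g_0}\log\Omega\big).
\]
The vector fields $y\partial_x$ and $y\partial_y$ form an orthonormal frame for $g_0$, and $y\partial_y=Y\partial_Y$. Hence property (1) follows from the bound on $v$ and the fact that the same $v$ is used at every step. In particular the curvature stays negative throughout, as the induction requires. Property (2) follows from Lemma \ref{l:mero} and the construction. \qed

\begin{rem}
If we let the parameter of $v$ tend to zero along the induction, then $\Omega\to1$ and $K_g\to-1$ at infinity. We then lose the bounds on the derivatives of the curvature.
\end{rem}

In contrast with the resonant wave expansions in \cite{DV}, we obtain the following.

\begin{cor}
For the metric of Theorem \ref{t:intro}, there are no $\Gamma>0$ and finite set $\Lambda\subset\C$ such that every antiperiodic solution of
\[
(\partial_t^2+\Delta_g-\tfrac14)u=0,\qquad u|_{t=0}=0,\qquad \partial_tu|_{t=0}=f\in C_0^\infty,
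\]
is a finite sum of terms $t^ne^{-izt}u_{z,n}$ with $z\in\Lambda$, plus a remainder which is $O(e^{-\Gamma t})$ in $L^2_{\mathrm{loc}}$.
\end{cor}

\begin{proof}
Otherwise, taking the Laplace transform in $t$, we would find that $(\Delta_g-\frac14-z^2)^{-1}f$ has no poles in $\{\im z>-\Gamma\}\setminus\Lambda$, for any $f$.
\end{proof}

\subsection{Superpolynomial growth on the real axis}\label{s:poly}
We prove Theorem \ref{t:poly}. Here functions are scalar, and $k$ is a positive integer. Without pinching, we can prescribe the phase of each mode separately.

Let $X$ be a hyperbolic pair of pants with one cusp and two funnels. Let $\iota$ be the reflection in its three seams, which acts on the cusp by $x\mapsto-x$. Take $\gamma$ as in \S\ref{s:arc}, extended vertically up to $y=2y_0$. Every seam runs into a funnel, so $\iota\gamma\ne\gamma$ as oriented arcs.

The Gaussian beam construction \cite{Ra} gives, for large $\lambda$, a function on $X\setminus\{y>2y_0\}$ of norm $1$, concentrated along $\gamma$, which is annihilated by $\Delta_{g_0}-\lambda^2$ up to $O(\lambda^{-\infty})$. Its odd part under $\iota$ has norm bounded below, and so does either the real or the imaginary part of that. Call this real odd function $B$. Its derivatives $\partial_x^nB$ are $O(\lambda^{n/2})$ in $L^2(\{y_0\le y\le2y_0\})$. So there, with $r=\log y$ and $N=\lfloor\lambda^{3/4}\rfloor$,
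\[
B=\sum_{k=1}^NB_k(r)\sin2\pi kx+O(\lambda^{-\infty}).
\]

We give the end the metric $dr^2+f(r)^2dx^2$, where $f>0$, $f'<0$, $f''>0$, and $f=e^{-r}$ for $r\le r_1+1$, with $r_1=\log2y_0$. The curvature is $-f''/f<0$. If $2\pi k>\lambda f(\infty)$, then the equation
\[
f^{-1}(fu')'+\big(\lambda^2-(2\pi k/f)^2\big)u=0
\]
has a real solution in $L^2(f\,dr)$, unique up to scaling. Let $\theta_k(f)\in\R/\pi\Z$ be the angle of the vector $(u,u'/\lambda)$ at $r_1$. If $f$ is decreased only on $\{r\ge t\}$, with $t$ large, then $\theta_k$ changes arbitrarily little. This is because the change takes place deep inside the classically forbidden region.

Suppose instead that $f(\infty)>2\pi k/\lambda$. For each large $t$ we define $f^t$ by $(f^t)'=f'\circ\phi_t$ and $f^t(r_1)=f(r_1)$. Here $\phi_t(r)=r$ for $r\le t$, and on $[t,t+1]$ the slope $\phi_t'$ passes from $1$ to a constant $\delta\in(0,1)$, through a fixed smooth cutoff. There is a unique $\delta$, continuous in $t$, for which
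\[
f^t(\infty)=2\pi(k-\tfrac12)/\lambda .
\]
The profile $f^t$ is of the allowed type, with $f^t\le f$ and $f^t=f$ on $\{r\le t\}$. The $L^2$ solution for the mode $k$ depends continuously on $t$, and its number of zeros tends to infinity with $t$. Therefore $\theta_k(f^t)$ takes every value, for arbitrarily large $t$.

Start from a profile with $f(\infty)>0$. At stage $j$, choose $\lambda=\lambda_j\ge j$ so large that $2\pi N/\lambda<f(\infty)$. Perform the step above for $k=N,N-1,\dots,1$ in turn, each time making $\theta_k$ equal to the angle of $(B_k,B_k'/\lambda)$ at $r_1$. Take $t$ so large at each step that every angle set at any stage $i$ moves, in total, by less than $\lambda_i^{-j_i}$, where $j_i=i+2$. The profiles stabilize on compact sets, and their limit defines our metric.

For this metric and $\lambda=\lambda_j$, there are $L^2$ solutions $u_k$ whose Cauchy data at $r_1$ match those of $B_k$ with relative error $O(\lambda^{-j-2})$. Glue $B$ to $\sum u_k\sin2\pi kx$ by a cutoff in $\{y_0\le y\le2y_0\}$. For a fixed $\chi\in C_0^\infty$ we obtain $u\in L^2$ such that $F=(\Delta_g-\lambda^2)u$ satisfies
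\[
\chi F=F,\qquad \|F\|\le C\lambda^{-j-1},\qquad \|\chi u\|\ge c,
\]
provided $\lambda_j$ was chosen large enough. If $\lambda^2$ is an eigenvalue, then the supremum in Theorem \ref{t:poly} is infinite, by unique continuation. Otherwise $(\Delta_g-\lambda^2-i\eta)^{-1}F\to u$ as $\eta\to0$, and the supremum is at least $c\lambda^{j+1}/C\ge\lambda^j$. \qed

\end{document}
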